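\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\Per}{\mathrm{Per}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Vanishing of the Kobayashi--Eisenman volume of hyper-K\"ahler manifolds}
\author{Claude}
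\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kobayashi--Eisenman pseudovolume vanishes almost everywhere on every compact hyper-K\"ahler manifold with $b_2\ge 6$ whose Picard number is not maximal. For $b_2 \ge 7$ we obtain the same conclusion for all Picard numbers, with at most finitely many exceptions in each dimension, and with no exception for Yau's meromorphic pseudovolume. The case of maximal Picard number rests on a finiteness theorem: in a given deformation class, only finitely many lattices of rank at least $5$ are Picard lattices of projective manifolds without Lagrangian fibration.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of large holomorphic polydiscs in compact hyper-K\"ahler manifolds. Let $X$ be a connected compact K\"ahler manifold of dimension $N$ with trivial canonical bundle. Choose a holomorphic volume form $\Omega$ whose associated measure $\mu_X=|\Omega|^2$ has mass one. For a holomorphic map $f:\Delta^N\to X$ from the unit polydisc, write $f^*\Omega=\Jac(f)\,dw_1\wedge\dots\wedge dw_N$, and set
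$$J_X(x)=\sup\big\{\,|\Jac(f)(0)| \;:\; f:\Delta^N\to X,\ f(0)=x\,\big\}\in(0,\infty].$$
Up to a constant depending only on $N$, the \emph{Kobayashi--Eisenman pseudovolume} of $X$ is
$$\Psi_X=J_X^{-2}\,\mu_X .$$
If $f$ is only required to be meromorphic on $\Delta^N$ and holomorphic near $0$, one obtains Yau's pseudovolume $\widetilde\Psi_X\le\Psi_X$~\cite{Yau}. Both are defined on arbitrary complex manifolds, and $X$ is called \emph{measure hyperbolic} if $\Psi_X$ gives positive mass to every non-empty open set.

Manifolds of general type are measure hyperbolic, and Kobayashi asked for a converse. The converse has recently been shown to fail for arbitrary projective manifolds~\cite{OkaLocus}. We are interested in its basic case.

\begin{conj}[Kobayashi, see~\cite{Kob,Voi}]\label{conj-K}
If $X$ is a compact K\"ahler manifold of positive dimension with trivial canonical bundle, then $\Psi_X=0$ almost everywhere.
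\end{conj}

For projective K3 surfaces this is due to Green--Griffiths~\cite{GG} and Mori--Mukai~\cite{MM}, and comes from covering families of elliptic curves. Cho and Morrison~\cite{CM} proved it for all K3 surfaces and for their Hilbert schemes of points. They combine semicontinuity with Verbitsky's theorem on ergodic complex structures~\cite{V15,V17}, as Kamenova, Lu and Verbitsky~\cite{KLV} had done for the Kobayashi pseudodistance. The conjecture also holds whenever $X$ is an Oka manifold, which is now known for all K3 surfaces~\cite{OAIOka} and for some hyper-K\"ahler fourfolds~\cite{XZ}. Dominability by $\bC^N$ in the presence of Lagrangian fibrations is studied in~\cite{KL}.

By a \emph{hyper-K\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. Its \emph{period plane} $P_X\subset H^2(X,\bR)$ is spanned by the real and imaginary parts of $\sigma$. The Picard number $\rho(X)$ takes its maximal value $b_2(X)-2$ exactly when $P_X$ is defined over $\bQ$. Our first result applies to every deformation type, known or not, and does not require $X$ to carry any fibration.

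\begin{thm}\label{thm-nonmax}
Let $X$ be a hyper-K\"ahler manifold. Then $\Psi_X=0$ almost everywhere in each of the following cases:
\begin{enumerate}[i)]
\item $b_2(X)\ge5$ and $P_X$ contains no non-zero rational class;
\item $b_2(X)\ge6$ and $\rho(X)<b_2(X)-2$.
\end{enumerate}
\end{thm}

When the Picard number is maximal, the mapping class group orbit of $X$ is closed and ergodicity gives nothing. If $b_2(X)\ge7$, some birational model of $X$ has a Lagrangian fibration. Birational models are enough for the pseudodistance~\cite{KLV}, but we do not know that the vanishing of $\Psi$ passes from one model to another: a polydisc cannot in general be moved off a subset of codimension two. We therefore look for a fibration on $X$ itself.

\begin{thm}\label{thm-lattices}
Fix a deformation class of hyper-K\"ahler manifolds. Up to isometry, only finitely many lattices occur as $\NS(X)$, where $X$ is a projective member of this class with $\rho(X)\ge5$ which has no holomorphic Lagrangian fibration.
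\end{thm}

This leads to the main result. All known hyper-K\"ahler manifolds have $b_2\ge7$.

\begin{thm}\label{thm-main}\hfill
\begin{enumerate}[i)]
\item In each dimension, Conjecture~\ref{conj-K} holds for all but finitely many isomorphism classes of hyper-K\"ahler manifolds with $b_2\ge7$. Any exception has maximal Picard number and no Lagrangian fibration.
\item For every hyper-K\"ahler manifold $X$ with $b_2(X)\ge7$, we have $\widetilde\Psi_X=0$ almost everywhere.
\end{enumerate}
\end{thm}

We do not know whether exceptions in $i)$ actually occur. Nor do we treat the cases with $b_2\le6$ which are not covered by Theorem~\ref{thm-nonmax}.

The proof of Theorem~\ref{thm-nonmax} follows the strategy of~\cite{KLV,CM}, in which large polydiscs are transported to $X$ from one of its deformations. In case $i)$ they are supplied by the next statement, which holds for all degenerations of manifolds with trivial canonical bundle and uses no fibration. We write $\asymp$ for equality up to a factor bounded above and below by positive constants.

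\begin{thm}\label{thm-deg}
Let $\cX\to\Delta$ be a flat projective family whose fibers $X_t$, $t\ne0$, are connected manifolds with trivial canonical bundle. Let $\Omega_t$ be a holomorphic family of volume forms on these fibers, meromorphic at $t=0$. Suppose that
$$\int_{X_t}|\Omega_t|^2\asymp|t|^{2\kappa}\,\big|\log|t|\big|^{d}\qquad(t\to0)$$
with $\kappa\in\bQ$ and $d\ge1$. Then for every $\varepsilon>0$ there is $c>0$ such that, for all small $t \neq 0$,
$$\mu_{X_t}\Big\{J_{X_t}\ge c\,\big|\log|t|\big|^{d/2}\Big\}>1-\varepsilon.$$
\end{thm}

Theorems~\ref{thm-nonmax}~$ii)$, \ref{thm-lattices} and~\ref{thm-main} use the hyper-K\"ahler SYZ conjecture, recently proved by Engel--Mauri~\cite{EM} and by OpenAI~\cite{OAISYZ}. Theorems~\ref{thm-nonmax}~$i)$ and~\ref{thm-deg} are independent of it.

\section{Pseudovolume in families of manifolds with trivial canonical bundle}\label{sec-fam}

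For $R>0$ put
$$m_R(X)=\mu_X\{J_X>R\}.$$
This number depends only on the isomorphism class of $X$, and $\Psi_X=0$ almost everywhere if and only if $m_R(X)=1$ for all $R$. We begin with a form of the usual semicontinuity property (\emph{cf.}~\cite{KLV,CM}).

\begin{lem}\label{lem-sc}
Let $\pi:\cX\to T$ be a proper holomorphic submersion whose fibers are connected K\"ahler manifolds with trivial canonical bundle. Then $x\mapsto J_{X_{\pi(x)}}(x)$ is lower semicontinuous on $\cX$, and $t\mapsto m_R(X_t)$ is lower semicontinuous on $T$.
\end{lem}

\begin{proof}
We may assume that $T$ is a polydisc and that the normalized volume forms depend continuously on $t$. Let $f:\Delta^N\to X_0$ satisfy $f(0)=x$ and $|\Jac(f)(0)|>R$. Choose $r<1$ with $r^N|\Jac(f)(0)|>R$.

By Siu's theorem~\cite{Siu}, the graph of $f$ has a Stein neighborhood $W$ in $\Delta^N\times\cX$. The projection $W\to\Delta^N\times T$ is a submersion. By Cartan's theorems, the vector fields $\partial/\partial t_j$ lift to holomorphic vector fields on $W$, and there are $N$ holomorphic vector fields on $W$ which are tangent to the fibers of this projection and span $T_xX_0$ at the point $(0,x)$. For small times, their flows are defined near the part of the graph lying over the closure of $r\Delta^N$. Composing these flows gives a holomorphic family of maps
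$$f_{u,t}:\Delta^N\to X_t,\qquad f_{0,0}(w)=f(rw),$$
parametrized by a neighborhood of $0$ in $\bC^N\times T$, such that $(u,t)\mapsto f_{u,t}(0)$ is a local biholomorphism to $\cX$. For small $(u,t)$ we still have $|\Jac(f_{u,t})(0)|>R$. So $\{J>R\}$ is open in $\cX$.

In a differentiable trivialization of $\pi$, the measures $\mu_{X_t}$ have densities which depend continuously on $t$. The second assertion now follows from Fatou's lemma.
\end{proof}

The next lemma is classical.

\begin{lem}\label{lem-tori}
Suppose that an open subset $X^\circ\subset X$ has a proper holomorphic submersion $\pi:X^\circ\to B$ whose fibers are complex tori of positive dimension. Then $J_X=\infty$ on $X^\circ$.
\end{lem}

\begin{proof}
Let $x\in X^\circ$. The dimension of the space of vector fields on the fibers is constant. After shrinking $B$, there is therefore a vertical holomorphic vector field $\xi$ with $\xi(x)\ne0$. It is complete because the fibers are compact. Let $g:\Delta^{N-1}\to X^\circ$ be an embedding with $g(0)=x$ which is transverse to $\xi(x)$. The Jacobian at the origin of $(w,w')\mapsto\exp(Rw'\xi)(g(w))$ is a non-zero constant times $R$.
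\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-deg}]
We locate the mass of $|\Omega_t|^2$ as in~\cite{BJ}, and then write down polydiscs in logarithmic coordinates.

Neither $d$ nor the conclusion is affected by a finite base change, by a modification of the central fiber, or by multiplication of $\Omega_t$ by a power of $t$. By semistable reduction, we may thus assume that $\cX$ is smooth and that $X_0=\sum E_i$ is a reduced divisor with simple normal crossings. We may also assume that $(\Omega_t)$ is a section of $K_{\cX/\Delta}$ with divisor $\sum a_iE_i$, where $\min a_i=0$.

Choose finitely many coordinate systems $(z_0,\dots,z_p,y_{p+1},\dots,y_N)$, each defined on a neighborhood of the closed unit polydisc, such that the polydiscs of radius $1/2$ cover $X_0$ and such that $t=\gamma z_0\cdots z_p$ for a constant $\gamma\neq 0$. In such a chart,
\begin{equation}\label{eq-form}
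\Omega_t=u\;z_0^{a_0}\cdots z_p^{a_p}\;\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_p}{z_p}\wedge dy_{p+1}\wedge\dots\wedge dy_N,
\end{equation}
where $u$ is a unit and, after renumbering, $0\le a_0\le\dots\le a_p$. Put $\ell=-\log|t|$ and $z_j=e^{-s_j+i\theta_j}$. On $X_t$ we have $s_0+\dots+s_p=\ell+O(1)$ and
$$|\Omega_t|^2\asymp e^{-2\sum a_js_j}\,ds_1\cdots ds_p\;d\theta_1\cdots d\theta_p\;|dy|^2 .$$
If $a_0>0$, the mass of the chart tends to $0$. If $a_0,\dots,a_e$ are exactly the exponents which vanish, the mass is $\asymp\ell^e$, both for the unit polydisc and for the polydisc of radius $1/2$. So $d$ is the largest value of $e$, the total mass is $\asymp\ell^d$, and the charts other than those with $e=d$ have mass $o(\ell^d)$.

Fix a chart with $e=d$ and a small $\delta>0$. Call a point $x\in X_t$ of the polydisc of radius $1/2$ \emph{good} if
$$s_j\ge\delta\ell\quad(0\le j\le d),\qquad s_j\le1/\delta\quad(d<j\le p).$$
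When $s_{d+1},\dots,s_p$ are fixed, $(s_0,\dots,s_d)$ runs through a $d$-dimensional simplex of size $O(\ell)$. The part of this simplex where some $s_j$ is less than $\delta\ell$ has volume $O(\delta\ell^d)$. Since $a_j\ge1$ for $j>d$, the points which are not good have mass $O\big((\delta+e^{-2/\delta})\ell^d\big)$, with an implied constant independent of $\delta$. We can therefore fix $\delta$ so that, for all small $t$, the points which are good in some chart have $\mu_{X_t}$-measure greater than $1-\varepsilon$.

For a good point $x$, define $f:\Delta^N\to X_t$ by
\begin{align*}
z_j&=z_j(x)\exp(\delta\ell w_j/2d) &&(1\le j\le d),\\
z_j&=z_j(x)\exp(w_j/2) &&(d<j\le p),\\
y_j&=y_j(x)+w_j/2 &&(p<j\le N),
\end{align*}
with $z_0$ determined by $t=\gamma z_0\cdots z_p$. The displayed coordinates have modulus less than $1$, and $|z_0|\le\exp(-\delta\ell/2+N/2)$. So $f$ is well defined for large $\ell$. By~\eqref{eq-form}, its Jacobian at $0$ with respect to $\Omega_t$ has modulus at least $c(\delta)\ell^d$, with $c(\delta)>0$. Normalizing $\Omega_t$ divides this by a quantity $\asymp\ell^{d/2}$, which gives the theorem.
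\end{proof}

\section{Lagrangian fibrations for Picard lattices of large discriminant}\label{sec-lat}

We first recall the results on hyper-K\"ahler manifolds that we need. Fix a hyper-K\"ahler manifold with $b_2\ge5$, and let $(\Lambda,q)$ be its second integral cohomology with the Beauville--Bogomolov--Fujiki form, of signature $(3,b_2-3)$. We write $q(y)=q(y,y)$. Let $\Teich$ be the corresponding connected component of the Teichm\"uller space, and $\Gamma$ its stabilizer in the mapping class group. Every manifold of the deformation class is represented by a point of $\Teich$, near which $\Teich$ is the base of the Kuranishi family. The period map $\Per:\Teich\to\cD$ takes values in the space $\cD$ of oriented positive planes in $\Lambda_\bR$.

\begin{enumerate}[(A)]
\item \emph{Torelli theorem}~\cite{V13,Mar}. The group $\Gamma$ acts on $\Lambda$ through a subgroup of finite index in $O(\Lambda)$, and $\Per$ is surjective. The points of a fiber of $\Per$ are bimeromorphic manifolds. Their K\"ahler cones are disjoint and lie in the same positive cone. In particular, the fiber is a single point if one K\"ahler cone is the whole positive cone.

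\item \emph{K\"ahler cone}~\cite{AV15,AV17}. There is a $\Gamma$-invariant set of primitive classes $s\in\Lambda$ with $q(s)<0$, the MBM classes, with the following property. The K\"ahler cones of the points over the period of $X$ are the connected components of the positive cone of $X$ minus the hyperplanes $s^\perp$, where $s\in\NS(X)$ is MBM. If $b_2\ge7$, there is a constant $C$ such that $q(s)\ge-C$ for all MBM classes. As a consequence, a projective member of the class then has only finitely many birational hyper-K\"ahler models up to isomorphism~\cite{MY}.

\item \emph{SYZ theorem}~\cite[Theorems 1.1 and 1.2]{EM}, \cite{OAISYZ}. A non-trivial nef line bundle $L$ with $q(L)=0$ on a hyper-K\"ahler manifold, projective or not, is semiample and defines a Lagrangian fibration. Its general fibers are complex tori.
\end{enumerate}

For K3 surfaces, reflections permute the chambers in (B) transitively, so that any isotropic class can be made nef. In higher dimension the walls need not be mirrors of reflections. We show that transitivity is restored when the discriminant is large.

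Let $(M,q)$ be an integral lattice of signature $(1,m)$ and let $C\ge1$. Let $\bH$ be one sheet of the hyperboloid $\{q=1\}\subset M_\bR$, with its hyperbolic metric, and put
$$\cS=\{s\in M:\ -C\le q(s)<0\}.$$
The \emph{walls} are the hyperplanes $s^\perp\cap\bH$ for $s\in\cS$, and the \emph{chambers} are the components of their complement. Each $x\in\bH$ defines a Euclidean norm on $M_\bR$ by
$$|y|_x^2=2q(x,y)^2-q(y).$$
It satisfies $|q(y,y')|\le|y|_x|y'|_x$, and $M$ has covolume $|\disc M|^{1/2}$ for this norm. If $x\in s^\perp$, then $|s|_x^2\le C$. Hence the vectors $s\in\cS$ whose walls meet a given compact set are bounded, and the walls are locally finite.

\begin{pro}\label{pro-trans}
For $m\ge4$ and $C\ge1$, there is a constant $D=D(m,C)$ with the following property. If $|\disc M|\ge D$, then the isometries of $M$ preserving $\bH$ act transitively on the chambers.
\end{pro}

The idea is that every chamber has a small boundary compared with its volume, which the spectral gap allows for only one orbit of chambers. The spectral gap is used in a related way in the proof of the finiteness of arithmetic reflection groups~\cite{ABSW}.

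\begin{proof}
We may assume $\cS\ne\emptyset$. Put $\delta=(2C)^{-1/2}$. For a primitive isotropic vector $L\in M$ in the closure of the cone over $\bH$, consider the horoballs
$$B_L(a)=\{x\in\bH:\ q(x,L)<a\}.$$
On $B_L(\delta)$ we have $|L|_x<C^{-1/2}$. Since $q$ is integral, the inequality $|q(y,y')|\le|y|_x|y'|_x$ shows that
\begin{equation}\label{eq-horo}
\text{the $B_L(\delta)$ are disjoint, and $q(s,L)=0$ for each wall $s^\perp$ meeting $B_L(\delta)$.}
\end{equation}
Call $x\in\bH$ \emph{thick} if it lies in no $B_L(\delta/2)$. For a thick point we have
\begin{equation}\label{eq-min}
|y|_x\ge\delta/2\qquad\text{for all }y\in M\setminus\{0\}.
\end{equation}
Indeed, this holds by definition if $y$ is isotropic, and otherwise $|y|_x^2\ge|q(y)|\ge1$.

Let $K$ be a chamber, and let $x\in\partial K$ lie on exactly one wall, with unit normal $\nu$. For a unit tangent vector $v$ at $x$, let $\lambda(x,v)\in[0,\infty]$ be the length of the intersection of $K$ with the geodesic ray in the direction $v$. Set
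$$I(K,x)=\int_{|v|=1}\lambda(x,v)\,|\langle v,\nu\rangle|\,dv .$$

\begin{lem}\label{lem-chord}
For fixed $m$ and $C$, we have $I(K,x)\to\infty$ as $|\disc M|\to\infty$, uniformly in $K$ and in the thick point $x$.
\end{lem}

\begin{proof}
Take any sequence $(M_k,K_k,x_k)$ with $|\disc M_k|\to\infty$ and $x_k$ thick. It suffices to find a subsequence along which $I(K_k,x_k)\to\infty$. Identify each pair $(M_{k,\bR},x_k)$ isometrically with a fixed pair $(\bR^{1,m},x)$.

By~\eqref{eq-min}, a subsequence of the $M_k$ converges to a discrete subgroup $M_\infty\subset\bR^{1,m}$, in the following sense. Every $s\in M_\infty$ is the limit of vectors $s_k\in M_k$, which are uniquely determined for large $k$, and every cluster point of a sequence of vectors of the $M_k$ belongs to $M_\infty$. The covolumes tend to infinity, so $M_\infty$ does not span $\bR^{1,m}$. Choose $u\ne0$ orthogonal to $M_\infty$.

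Let $\cS_\infty=\{s\in M_\infty:-C\le q(s)<0\}$. By integrality, $q(s_k)=q(s)$ for large $k$. So for $s\in\cS_\infty$ the function $q(\cdot,s_k)$ has a constant sign on $K_k$. After a diagonal extraction, this sign is independent of $k$ for large $k$. Let $\cS^+_\infty$ be the set of $s$ for which it is positive. Since $x\in\overline{K_k}$, we have $q(x,s)\ge0$ for all $s\in\cS_\infty^+$.

We claim that there is a non-empty open subset $O$ of the cone over $\bH$ such that
\begin{equation}\label{eq-pos}
q(y,s)>0\qquad\text{for all }s\in\cS_\infty^+
\end{equation}
whenever $y\in O$. Let $F\subset\cS^+_\infty$ be the finite set of vectors orthogonal to $x$. As $M_\infty$ is discrete, the real linear relations among the elements of $F$ are spanned by integral ones. By~\eqref{eq-min}, these relations also hold among the vectors $s_k$ for large $k$. The latter are all positive on $K_k$, so $F$ satisfies no non-trivial relation with non-negative coefficients. Hence there is a vector $w$ with $q(w,s)>0$ for all $s\in F$. The walls defined by $\cS_\infty$ are locally finite. For small $\tau>0$, a small neighborhood $O$ of $x+\tau w$ therefore has the required property.

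We now move to infinity in the direction $u$, as in~\cite[\S3.2]{V17}. Take $y\in O$ not proportional to $u$. The plane spanned by $y$ and $u$ has signature $(1,1)$, so the line $y+\bR u$ meets the boundary of the cone over $\bH$ at a non-zero point $y+t_0u$. Condition~\eqref{eq-pos} holds on the whole open set $O+t_0u$, because $u$ is orthogonal to $M_\infty$. So it holds on a non-empty open subset of the sphere at infinity. Let $V$ be the open set of unit vectors at $x$ pointing to this subset. For $v\in V$ and $T>0$, the point $p=\exp_x(Tv)$ satisfies~\eqref{eq-pos}.

We check that $p\in K_k$ for large $k$. Otherwise, for infinitely many $k$, there is a vector $s'_k\in M_k$ defining a wall, positive on $K_k$, with $q(p,s'_k)\le0$. Its wall meets the segment $[x,p]$, so the $s'_k$ are bounded. A cluster point $s$ of this sequence belongs to $\cS^+_\infty$ and satisfies $q(p,s)\le0$, a contradiction.

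By convexity of $K_k$, it follows that $\lambda_k(x,v)\to\infty$ for every $v\in V$. We may assume that the normals $\nu_k$ converge. Fatou's lemma then gives $I(K_k,x_k)\to\infty$.
\end{proof}

Let $G$ be a torsion-free congruence subgroup of the spin group of $M$. It preserves $M$ and $\bH$, and $Y=G\backslash\bH$ is a complete hyperbolic manifold of finite volume. By Burger--Sarnak~\cite{BS}, the spectrum of the Laplacian on the functions of mean zero on such a congruence manifold is bounded below by $\lambda_0=(2m-3)/4$.

Let $G_K$ be the stabilizer of a chamber $K$. Then $U=G_K\backslash K$ is an open subset of $Y$. Put $A=\area(G_K\backslash\partial K)$. We first show that
\begin{equation}\label{eq-small}
A/\vol(U)\to0\quad\text{as }|\disc M|\to\infty,\text{ uniformly in }K.
\end{equation}

In the upper half-space model with $L$ at infinity, $B_L(\delta)$ and $B_L(\delta/2)$ are the regions above some heights $h_0$ and $2h_0$. By~\eqref{eq-horo}, the part of $\partial K$ in $B_L(\delta)$ is vertical. Its area element in the vertical direction is $h^{1-m}dh$, and $\int_{2h_0}^\infty h^{1-m}dh\le\int_{h_0}^{2h_0}h^{1-m}dh$. This comparison takes place along the geodesics ending at $L$, so it passes to the quotient by $G_K$. The points between the heights $h_0$ and $2h_0$ are thick. Hence $A\le2A'$, where $A'$ is the area of the thick part of $G_K\backslash\partial K$.

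Next, the geodesic flow maps the set of triples $(x,v,t)$ with $0<t<\lambda(x,v)$ injectively and $G_K$-equivariantly to the unit tangent bundle of $K$. By Santal\'o's formula, the Liouville measure pulls back to $|\langle v,\nu\rangle|\,dx\,dv\,dt$. Therefore
$$\int_{G_K\backslash\partial K}I(K,x)\,dx\le\vol(S^{m-1})\,\vol(U).$$
Together with Lemma~\ref{lem-chord} and $A\le 2A'$, this proves~\eqref{eq-small}.

Suppose now that $\vol(U)\le\frac12\vol(Y)$. Let $\phi$ be the Lipschitz function on $Y$ induced by $\min(1,\dist(\cdot,\partial K))$ on $U$ and equal to $0$ elsewhere. A shortest segment from a point of $K$ to $\partial K$ is orthogonal to a wall. So the part of $U$ where $\phi<1$ has volume at most $c_mA$, where $c_m=\int_0^1\cosh^{m-1}t\,dt$. Thus
$$\int_Y|\nabla\phi|^2\le c_mA,\qquad\int_Y\phi^2\ge\vol(U)-c_mA .$$
Let $\bar\phi$ be the mean of $\phi$. As $\phi$ vanishes on at least half of $Y$, the Cauchy--Schwarz inequality gives $\int(\phi-\bar\phi)^2\ge\frac12\int\phi^2$. The spectral gap yields
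$$\tfrac12\lambda_0\big(\vol(U)-c_mA\big)\le c_mA .$$
This contradicts~\eqref{eq-small} when $|\disc M|$ is large. In that case the image of every chamber fills more than half of $Y$. Chambers in different $G$-orbits have disjoint images, so there is only one orbit.
\end{proof}

\begin{lem}\label{lem-cusp}
If $m\ge4$, the closed cone over at least one chamber contains a non-zero isotropic vector of $M$.
\end{lem}

\begin{proof}
By Meyer's theorem, $M$ contains a primitive isotropic vector $L$, which we may take in the closed cone over $\bH$. Choose a point of $B_L(\delta)$ lying on no wall. By~\eqref{eq-horo}, the geodesic ray from this point to $L$ meets no wall.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lattices}]
There is nothing to prove unless $b_2\ge7$. Let $X$ be a projective member of the class with $\rho(X)\ge5$. Take $M=\NS(X)$, and let $C\geq 1$ be as in (B). By (B), the ample cone of $X$ contains a chamber $K$.

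Suppose that $|\disc M|\ge D(\rho(X)-1,C)$. By Proposition~\ref{pro-trans} and Lemma~\ref{lem-cusp}, the closed cone over $K$ contains a non-zero isotropic vector of $M$. This class is nef, so $X$ has a Lagrangian fibration by (C).

The Picard lattices of the remaining $X$ have bounded rank and bounded discriminant. There are finitely many such lattices.
\end{proof}

\section{Vanishing of the pseudovolume on hyper-K\"ahler manifolds}\label{sec-van}

We keep the notation of Section~\ref{sec-lat}. By Lemma~\ref{lem-sc}, each $m_R$ is a $\Gamma$-invariant lower semicontinuous function on $\Teich$. Consequently
\begin{equation}\label{eq-transfer}
m_R(X)\ge m_R(X')\qquad\text{whenever }X'\in\overline{\Gamma\cdot X}.
\end{equation}
We will use the following description of orbit closures.

\begin{thm}[{Verbitsky~\cite[Theorems 2.5 and 3.1]{V17}}]\label{thm-V}
Let $X\in\Teich$, with $b_2(X)\ge5$. If $P_X\cap\Lambda_\bQ=0$, then $\Per(\overline{\Gamma\cdot X})=\cD$. If $P_X\cap\Lambda_\bQ=\bQ v$ with $v\ne0$, then $\Per(\overline{\Gamma\cdot X})$ contains all the planes of $\cD$ which contain $v$.
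\end{thm}

Suppose that $\NS(X')$ contains no class of negative square. By (B), the K\"ahler cone of $X'$ is its positive cone, and by (A), $X'$ is the only point of $\Teich$ with its period. For such an $X'$, the condition $\Per(X')\in\Per(\overline{\Gamma\cdot X})$ therefore implies $X'\in\overline{\Gamma\cdot X}$.

\begin{proof}[Proof of Theorem~\ref{thm-nonmax}]
Let $\dim X=2n$. We first prove $i)$. Since $b_2(X)\ge5$, a theorem of Soldatenkov~\cite{Sol} provides a projective degeneration $\cX\to\Delta$ whose smooth fibers are deformation equivalent to $X$ and whose monodromy on $H^2$ is unipotent, with a logarithm whose square is non-zero. The weight $4$ part of the limit mixed Hodge structure is then non-zero and of type $(2,2)$, so the limit of the line $H^{2,0}$ maps onto it. Let $\sigma_t$ generate the canonical extension of this line bundle. Schmid's norm estimate~\cite{Sch} gives $q(\sigma_t,\bar\sigma_t)\asymp|\log|t||^2$. By the Fujiki relation,
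$$\int_{X_t}|\sigma_t^n|^2\asymp q(\sigma_t,\bar\sigma_t)^n\asymp\big|\log|t|\big|^{2n}.$$

Fix $R$ and $\varepsilon>0$. By Theorem~\ref{thm-deg} with $d=2n$, we have $m_R(X_t)>1-\varepsilon$ for small $t$. So the open subset $\{m_R>1-\varepsilon\}$ of $\Teich$ is non-empty. A very general point $X'$ of this subset has $\NS(X')=0$. By Theorem~\ref{thm-V} and the observation following it, $X'\in\overline{\Gamma\cdot X}$. Hence $m_R(X)>1-\varepsilon$ by~\eqref{eq-transfer}. As $R$ and $\varepsilon$ are arbitrary, $i)$ follows.

We turn to $ii)$. The plane $P_X$ is not rational, so by $i)$ we may assume that $P_X\cap\Lambda_\bQ=\bQ v$ with $v\ne0$. The lattice $v^\perp$ has signature $(2,b_2-3)$ and rank at least $5$. By Meyer's theorem it contains a primitive isotropic vector $L$. Put
$$W=\{v,L\}^\perp\subset\Lambda_\bR .$$
The form induced on $W/\bR L$ has signature $(1,b_2-4)$, so the positive vectors form a non-empty open subset of $W$. Choose a positive vector $u\in W$ lying in no proper rational subspace of $W$. By (A), there is $X'\in\Teich$ with period plane $\langle v,u\rangle$.

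A rational class orthogonal to $u$ is orthogonal to $W$, and hence lies in $\bQ v+\bQ L$. If it is also orthogonal to $v$, it is a multiple of $L$. Thus $\NS(X')=\bZ L$. This lattice has no class of negative square, so $X'\in\overline{\Gamma\cdot X}$ by Theorem~\ref{thm-V}, and the K\"ahler cone of $X'$ is its positive cone. In particular $L$ or $-L$ is nef on $X'$.

By (C), $X'$ has a Lagrangian fibration. By Lemma~\ref{lem-tori}, $J_{X'}=\infty$ outside a proper analytic subset, so $m_R(X')=1$ for all $R$. We conclude by~\eqref{eq-transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $b_2(X)\ge7$, and suppose that $\Psi_X$ does not vanish almost everywhere. By Theorem~\ref{thm-nonmax}, we have $\rho(X)=b_2(X)-2\ge5$, and in particular $X$ is projective. By Lemma~\ref{lem-tori}, $X$ has no Lagrangian fibration.

Fix the deformation class of $X$. By Theorem~\ref{thm-lattices}, there are finitely many possibilities for the lattice $\NS(X)$. Each has finitely many primitive embeddings in $\Lambda$ up to $O(\Lambda)$. Indeed, the orthogonal complement has bounded discriminant, and $\Lambda$ is an integral overlattice of the direct sum. By (A), there are then finitely many embeddings up to $\Gamma$. The period of $X$ is the plane $\NS(X)_\bR^\perp$ with one of its two orientations. So the periods of the manifolds under consideration form finitely many $\Gamma$-orbits. By (A) these manifolds lie in finitely many birational classes, and by (B) in finitely many isomorphism classes.

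Finally, each dimension contains only finitely many deformation classes with $b_2\ge5$~\cite[Corollary 1.3]{EM}. This proves $i)$.

Since $\widetilde\Psi_X\le\Psi_X$, it suffices to prove $ii)$ when $\rho(X)$ is maximal. By Lemma~\ref{lem-cusp} and (B), some $X'\in\Teich$ with the same period as $X$ has a non-zero nef isotropic integral class. By (C), $X'$ has a Lagrangian fibration, and by (A) there is a birational map $\varphi:X'\dashrightarrow X$. Let $x'$ be a general point of $X'$, so that $\varphi$ is a local isomorphism at $x'$. Lemma~\ref{lem-tori} gives holomorphic maps $f:\Delta^{2n}\to X'$ with $f(0)=x'$ and arbitrarily large Jacobian at $0$. The maps $\varphi\circ f$ are meromorphic, are holomorphic near $0$, and have arbitrarily large Jacobian there. Hence $\widetilde\Psi_X$ vanishes on a dense Zariski open subset of $X$.
\end{proof}

\end{document}
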